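\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Large Order Asymptotics for the $1/d$ Expansion of the Dimer Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Federbush's series $\frac12\log(2d)-\frac12+\sum_{n\ge1}c_nd^{-n}$ for the entropy of perfect matchings of $\mathbb{Z}^d$. By writing $c_n$ as a sum over graphs and isolating the graphs that dominate it, we show that $c_n=C_0\,(n-1)!\,n^{-1/2}R^{-n}\big(\sin(n\alpha+\varphi)+O(n^{-1/2})\big)$, where the four constants are explicit in terms of a complex root of the Bessel equation $I_0=I_1$. In particular, the series diverges for every $d$ and its coefficients change sign infinitely often. The constants $R$ and $\alpha$ are those governing the expansion of Gerber-Fisher for the exactly solvable spherical model.
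\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Dimer Constant}

A \emph{matching} of a graph is a set of disjoint edges, called \emph{dimers}. For $p\in[0,1]$, the \emph{monomer-dimer entropy} $\lambda_d(p)$ is the exponential growth rate, per site, of the number of matchings that cover a proportion $p$ of a large box in $\mathbb{Z}^d$. Its value $\lambda_d=\lambda_d(1)$ at full packing is the \emph{dimer constant}. Kasteleyn \cite{Ka} and Temperley-Fisher \cite{TF} evaluated $\lambda_2$ in 1961. No formula is known for $d\ge3$, but Minc \cite{Mi} showed that $\lambda_d-\frac12\log(2d)$ tends to $-\frac12$ as $d$ grows.

\subsection{Expansions in High Dimension}

Federbush \cite{Fe} refined this limit to a formal series
\begin{equation}\label{series}
\frac12\log(2d)-\frac12+\sum_{n=1}^\infty\frac{c_n}{d^n}=\frac12\log(2d)-\frac12+\frac1{8d}+\frac5{96d^2}+\frac5{64d^3}+\cdots.
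\end{equation}
Federbush-Friedland \cite{FF} extended it to all densities, and Butera-Federbush-Pernici \cite{BFP} computed ten of its terms from the Mayer series. We use the latter route to define the coefficients.

Let $P(z)$ be the limit, per site and as a power series in $z$, of $\log\sum_Mz^{|M|}$, where $M$ ranges over the matchings of a large discrete torus. Its coefficients are polynomials in $d$. For small $p$ one has $\lambda_d(p)=P(z)-\frac p2\log z$, where $p=2zP'(z)$. Collecting powers of $1/d$ gives
\begin{equation}\label{pseries}
P(z)-\frac p2\log z=\frac12\big(p\log(2d)-p\log p-2(1-p)\log(1-p)-p\big)+\sum_{n=1}^\infty\frac{c_n(p)}{d^n},
\end{equation}
where the $c_n(p)$ are polynomials, and $c_n=c_n(1)$.

Expansions in $1/d$ have been used in statistical mechanics since the work of Fisher-Gaunt \cite{FG}. They are generally expected to diverge. This expectation rests largely on the spherical model, whose critical point is the single integral $\frac12\int_0^\infty e^{-df(x)}dx$, where
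\begin{equation}\label{f}
f(x)=x-\log I_0(x),
\end{equation}
and $I_k$ denotes the modified Bessel function. That expansion was studied by Gerber-Fisher \cite{GF}. It diverges, and its coefficients change sign about every nine terms; see also \cite[Section 2]{Gr}. The dimer problem has no such formula, and $c_n$ is a signed sum over factorially many graphs. To our knowledge, it was not known whether \eqref{series} converges.

\subsection{Results}

The equation $I_0(x)=I_1(x)$, which states that $f'(x)=0$, has a root $\xi\approx1.2796+2.9804\,\mathrm{i}$; see \cite{Ma} and Section \ref{Bessel}. Define
\begin{equation}\label{constants}
A=f(\xi)\approx1.5241+0.5494\,\mathrm{i};\qquad R=|A|\approx1.6201;\qquad\alpha=\arg A\approx0.3460,
\end{equation}
and set $\varphi=\frac12(\arg\xi-\alpha)\approx0.4096$.

\begin{thm}\label{main}
As $n$ tends to $\infty$,
\begin{equation}\label{mainformula}
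c_n=\sqrt{\frac{R}{2\pi|\xi|n}}\;\frac{(n-1)!}{R^n}\Big(\sin(n\alpha+\varphi)+O(n^{-1/2})\Big).
\end{equation}
\end{thm}

Since $0<\alpha<\frac\pi2$ and $10\alpha>\pi$, any eleven consecutive values of the sine include one of each sign that is bounded away from zero. This gives the following.

\begin{cor}
We have $\limsup\big(|c_n|/n!\big)^{1/n}=R^{-1}$, so \eqref{series} diverges for every $d$. For all large $n$, both signs occur among $c_n,c_{n+1},\ldots,c_{n+10}$.
\end{cor}

\begin{rem}
Theorem \ref{main} concerns the rational numbers $c_n$ defined by \eqref{pseries}. Whether \eqref{series} is an asymptotic expansion of $\lambda_d$ is a separate question, which plays no role here.
\end{rem}

\subsection{Outline}

Section \ref{Preliminaries} collects estimates on Bessel functions. In Section \ref{Evaluate} we express \eqref{series} through a sum over bridgeless graphs and group these graphs by their kernels. In Section \ref{Small} we show that, among kernels with at most a small multiple of $n$ edges, only those describing one long cycle with short decorations matter. Larger kernels require cancellation, which we exhibit in Section \ref{Large}. We then establish Theorem \ref{main} in Section \ref{Proof}.

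\section{Preliminaries}\label{Preliminaries}

\subsection{Notation}\label{Notation}

The letters $C,c$ denote positive absolute constants that may change between appearances, and $(d)_D=d(d-1)\cdots(d-D+1)$. Graphs may have loops and multiple edges, and their automorphisms act on half-edges.

All Laplace integrals in $d$ are formal. They denote the asymptotic series, as $d\to\infty$, of the integral over a small neighborhood of the origin in the positive orthant. If $h$ and $F=\zeta+O(\zeta^2)$ are analytic at $0$, then taking $F$ as the variable gives
\begin{equation}\label{residue}
[d^{-m}]\int e^{-dF(\zeta)}h(\zeta)\,d\zeta=\frac{(m-1)!}{2\pi\mathrm{i}}\oint\frac{h(\zeta)}{F(\zeta)^m}\,d\zeta.
\end{equation}

We use two standard facts of Feynman calculus \cite[Chapter 3]{Et}. The logarithm of a formal Gaussian expectation is a sum over connected graphs, and the stationary value of $U(y)-y^2/(2b)$ is the sum over trees
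\begin{equation}\label{trees}
\sum_T\frac{b^{|E(T)|}}{|\Aut T|}\prod_{v\in T}U^{(\deg v)}(0).
\end{equation}

\subsection{Estimates for Bessel Functions}\label{Bessel}

Let $\gamma_{k,1}<\gamma_{k,2}<\cdots$ be the positive zeros of $J_k$, which increase with $k$, and put $\gamma=\gamma_{0,1}\approx2.4048$. In \eqref{f} we take $\log I_0(x)=\sum_m\log(1+x^2/\gamma_{0,m}^2)$, with principal logarithms. The odd functions $r_k=I_{k+1}/I_k$ satisfy
\begin{equation}\label{ratios}
r_k=\sum_m\frac{2x}{x^2+\gamma_{k,m}^2};\qquad r_k'=1-r_k^2-\frac{2k+1}{x}r_k;\qquad r_k=\frac{x}{2k+2+xr_{k+1}},
\end{equation}
and $f'=1-r_0$. By the first identity, $\Re r_k$ has the sign of $\Re x$. Since $f(x)/x=1-\int_0^1r_0(tx)\,dt$, it follows that
\begin{equation}\label{left}
\Re\big(f(x)/x\big)\ge1,\qquad\text{if }\Re x\le0.
\end{equation}
By the second identity, $|r_k(a+\mathrm{i}b)|$ is nonincreasing in $a\ge0$ wherever it is at least $1$. Since $J_2(\gamma)/J_1(\gamma)=2/\gamma<1$, we obtain for $|b|<\gamma$ and all real $a$ that
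\begin{equation}\label{strip}
|r_0(a+\mathrm{i}b)|\le\max\big\{1,|J_1(b)/J_0(b)|\big\};\qquad|r_k(a+\mathrm{i}b)|\le1\quad\text{for }k\ge1.
\end{equation}
For $k\ge1$ one has $|J_k|\le0.582$ on the real line \cite{La}. The Duffin-Schaeffer inequality for real entire functions of exponential type \cite[Section 6.2]{Bo} therefore gives
\begin{equation}\label{cosh}
|I_k(a+\mathrm{i}b)|\le0.582\cosh a,\qquad\text{for }k\ge1.
\end{equation}

At $x=1.2796+2.9804\,\mathrm{i}$ the power series give $I_0\approx-0.59358+0.51084\,\mathrm{i}$ and $|I_1-I_0|<2\cdot10^{-5}$. As $f''=r_0^2-1+r_0/x$, Newton's method locates $\xi$ within $10^{-4}$ of this point, with $f''(\xi)=1/\xi$. Moreover, $\arg\xi\approx1.165$ and $\Im\log I_0(\xi)\approx2.431$, which yields \eqref{constants}.

\begin{lem}\label{inverse}
The local inverse $\psi$ of $f$ at $0$ extends analytically to $|\zeta|<R$, and across every point of $|\zeta|=R$ other than $A$ and $\overline A$. Near $A$ it is a convergent series in $(1-\zeta/A)^{1/2}$, with
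\begin{equation}\label{puiseux}
\psi(\zeta)=\xi-\mathrm{i}\sqrt{2\xi A}\,(1-\zeta/A)^{1/2}+\cdots.
\end{equation}
On $|\zeta|\le R$ we have $I_0(\psi(\zeta))\ne0$ and $f(\psi(\zeta))=\zeta$.
\end{lem}

\begin{proof}
Let $S_1$ be the segment from $\mathrm{i}\gamma$ to $\xi$; its direction is $e^{\mathrm{i}\beta}$ with $\beta\approx0.423$. Let $S_2$ be the segment from $\xi$ to the line $\Re x=4.5$ in the direction $e^{\mathrm{i}\alpha}$. Let $\Omega$ be the region bounded by $S_1$, $S_2$, their conjugates, this line, and the left half of the circle $|x|=\gamma$. We claim that $|f|>R$ on $\partial\Omega\setminus\{\xi,\overline\xi\}$. On the half circle this follows from \eqref{left}, and on the vertical side $\Re f\ge f(4.5)>1.63$. It remains to show that $\Re(e^{-\mathrm{i}\alpha}f)$ increases as one moves away from $\xi$ along $S_1$ and $S_2$.

Put $g=e^xI_0$. Since $(xgf')'=g$, for $x=\xi-te^{\mathrm{i}\beta}\in S_1$ we have
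\begin{equation}\label{phase}
\frac{d}{dt}\,e^{-\mathrm{i}\alpha}f(x)=\int_0^t\frac{e^{\mathrm{i}(2\beta-\alpha)}g(\xi-se^{\mathrm{i}\beta})}{x\,g(x)}\,ds.
\end{equation}
The argument of $g$ increases along $S_1$ from $\mathrm{i}\gamma$ to $\xi$. Indeed, in the product formula for $g$, the argument of $e^x$ increases at rate $\sin\beta>0.4$; that of $x-\mathrm{i}\gamma$ is constant; that of $x+\mathrm{i}\gamma$ changes at rate at most $1/(2\gamma)<0.21$; and that of $x^2+\gamma_{0,m}^2$ increases for $m\ge2$, because this number lies in the first quadrant and $\beta+\arg x\in(\frac\pi2,\pi)$. The total increase is
\[
\Im\xi+\Im\log I_0(\xi)-\Big(\gamma+\frac\pi2+\beta\Big)<1.02.
\]
Since $2\beta-\alpha\approx0.499$ and $1.16<\arg x\le\frac\pi2$, the integrand in \eqref{phase} has argument in $[-1.08,0.37]$. So its real part is positive.

On $S_2$ write $x=\xi+te^{\mathrm{i}\alpha}$ and $q=(1-r_0)/(1+r_0)$. Then $q(\xi)=0$, and \eqref{ratios} gives
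\[
\frac{dq}{dt}=e^{\mathrm{i}\alpha}\Big(-2q+\frac{1-q^2}{2x}\Big).
\]
Here $\cos\alpha>0.94$, $\sin\alpha<0.34$ and $|x|>3.24$. Also $\Re\big(e^{\mathrm{i}\alpha}/(2x)\big)>0.075$, since this function of $t$ is unimodal and the bound holds at both endpoints. Thus $|q|$ is decreasing whenever it equals $0.09$, so $|q|\le0.09$ on $S_2$. Consequently,
\[
\frac{d}{dt}\Re q\ge-2\cos\alpha\,\Re q-0.062+0.075-0.002,
\]
and $\Re q>0$ for $t>0$. Hence $|r_0|<1$, and $\frac{d}{dt}\Re(e^{-\mathrm{i}\alpha}f)=1-\Re r_0>0$. This proves the claim.

Near $\pm\mathrm{i}\gamma$, the real part of $f$ tends to $+\infty$ and its imaginary part is bounded. Together with the bounds above, this shows that $f(x)/x$ omits $(-\infty,0]$ on $\partial\Omega$, slightly indented at $\pm\mathrm{i}\gamma$. So $f$ has exactly one zero in $\Omega$, and by Rouch\'e's theorem it takes each value $|\zeta|<R$ exactly once there. This defines $\psi$.

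A limit point of $\psi$ at the circle $|\zeta|=R$ lies in $\Omega\cup\{\xi,\overline\xi\}$. If it lies in $\Omega$, it is not a critical point of $f$, for otherwise some values would be taken twice; so $\psi$ extends there. Finally, $f-A=(x-\xi)^2/(2\xi)+\cdots$. The branch \eqref{puiseux} of the inverse enters $\Omega$, since $\arg(-\mathrm{i}\sqrt{\xi A})\approx-0.815$ lies in $(\beta-\pi,\alpha)$. It therefore agrees with $\psi$.
\end{proof}

For $k\in\mathbb{Z}$ and $|\zeta|\le R$, set $\eta_k(\zeta)=I_k(\psi(\zeta))/I_0(\psi(\zeta))$ and $\eta=\eta_1$. Then $\eta_{-k}=\eta_k$ and $\eta(A)=1$. By \eqref{ratios}, we have $\psi'-1=\eta\psi'=\psi\cdot(1+\eta-\eta')$. These equations determine the Taylor coefficients recursively, and give
\begin{equation}\label{taylor}
\eta=\frac\zeta2+\frac{\zeta^2}8-\frac{\zeta^4}{64}-\frac{7\zeta^5}{768}-\frac{17\zeta^6}{4608}-\frac{11\zeta^7}{9216}-\frac{13\zeta^8}{49152}+\frac{\zeta^9}{40960}+O(\zeta^{10}).
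\end{equation}
For $0\le z<1.6$, let $\chi(z)$ be the sum of the absolute values of these eight terms at $\zeta=z$, plus $3t^{10}(1-t^2)^{-1/2}$ with $t=z/1.6$. This is a power series with nonnegative coefficients, and
\begin{equation}\label{table}
\chi(0.79)\le0.487;\qquad\chi(0.95)\le0.632;\qquad\chi(1)\le0.69;\qquad\chi(1.16)\le1.
\end{equation}

\begin{lem}\label{eta}
Let $k\ge1$ and $z=|\zeta|\le R$. Then $|\eta_k(\zeta)|$ is at most $\chi(z)^k$ if $z\le1$, at most $1$ if $z\le1.16$, and at most $0.582\,e^z$ if $z\ge1.16$.
\end{lem}

\begin{proof}
Write $x=\psi(\zeta)$. If $\Re x\ge0$, then $|\eta_k|\le0.582\,e^{\Re\zeta}$ by \eqref{cosh}, as $I_0(x)=e^{x-\zeta}$. If $\Re x\le0$, then $|x|\le R$ by \eqref{left}, so $|\eta_k|\le1.4$ by \eqref{strip}. This gives the third bound. It also shows that $|\eta|\le3$ on the disc, whence $|\eta(\zeta)|\le\chi(z)$ by Parseval's identity and the Cauchy-Schwarz inequality.

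For $a>0$, integrating $I_0'=I_1$ from $\pm\mathrm{i}\gamma$ gives $|I_0(a\pm\mathrm{i}\gamma)|\le0.291\,e^a$, so $\Re f(a\pm\mathrm{i}\gamma)>1.2$. Hence $|\Im x|<\gamma$ for $z\le1.2$. There $|\eta_k|\le|\eta|$ by \eqref{strip}, and the second bound follows from \eqref{table}.

For $z\le1$, the identity $\psi'=1/(1-\eta)$ gives $|x|\le\int_0^z(1-0.69s)^{-1}ds\le z+0.7z^2$. For $k\ge1$, two applications of the last identity in \eqref{ratios} then give $|r_{k+1}|\le1.7/4.3<0.4$ and $|r_k|\le|x|/3.3\le z/2+z^2/8\le\chi(z)$. This yields the first bound.
\end{proof}

\subsection{Estimates for Sums Over Relations}\label{Relations}

Let $\Gamma$ be a connected bridgeless graph. Orient its edges, and let $k_e$ be the linear form on flows that gives the value on the edge $e$. No $k_e$ is zero. Two edges lie in the same \emph{class} if $k_e=\pm k_{e'}$, that is, if they are equal or form a cut. Label the classes $1,\ldots,m$, and choose the orientation so that $k_e=k_i$ for all $e$ in class $i$. The forms $k_1,\ldots,k_m$ are pairwise independent and give a unimodular representation of a simple regular (hence binary) matroid. Set
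\begin{equation}\label{Y}
\mathcal{L}=\Big\{j\in\mathbb{Z}^m:\sum_ij_ik_i=0\Big\};\qquad Y(\zeta_1,\ldots,\zeta_m)=\sum_{j\in\mathcal{L}}\prod_{i=1}^m(-1)^{j_i}\eta_{j_i}(\zeta_i).
\end{equation}

\begin{lem}\label{Ybound}
Suppose that $z=|\zeta_1|=\max_i|\zeta_i|\le R$ and that $s=\sum_{i\ge2}|\zeta_i|\le1.95-z$. Then $|Y-1|\le0.273$. If $z\ge1.16$, then also $|Y-1|\le0.129\,e^zs^2$.
\end{lem}

\begin{proof}
We begin with two facts about weights $w_i\ge0$ on a regular matroid. Write $w_X=\prod_{i\in X}w_i$, and let $\Sigma$ be the sum of $w_X$ over all circuits $X$. Every integer relation is a sum, without cancellation, of $\pm1$ vectors supported on circuits \cite{Tu}. So, if $\Sigma<1$,
\begin{equation}\label{conformal}
\sum_{j\ne0}\prod_iw_i^{|j_i|}\le\prod_X\frac{1+w_X}{1-w_X}-1\le\frac{2\Sigma}{1-\Sigma}.
\end{equation}
Next, if the matroid is simple and $\sum_iw_i\le W$, then
\begin{equation}\label{circuits}
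\Sigma\le L(W):=\frac{W^3}{24}+\frac{W^4}{162}+\frac{27}{256}\sum_{r\ge5}\frac{W^r}{r!}.
\end{equation}
Indeed, for $|X|=r$, the product $w_X$ is at most the average of $w_a^2w_{X\setminus\{a,b\}}$ over ordered pairs $a\ne b$ in $X$. In a simple binary matroid, $X\setminus\{b\}$ determines $X$. Hence circuits of size $r$ contribute at most $\sum_aw_a^2(W-w_a)^{r-2}/r!$. Now \eqref{circuits} follows, since the maximum of $t(1-t)^{r-2}$ on $[0,1]$ is $\frac14$ for $r=3$, is $\frac4{27}$ for $r=4$, and is at most $\frac{27}{256}$ for $r\ge5$.

If $z\le1$, take $w_i=\chi(|\zeta_i|)$. By convexity, $\sum_iw_i\le\chi(1)+\chi(0.95)\le1.322$. Since $L(1.322)<0.12$, Lemma \ref{eta} and \eqref{conformal} give $|Y-1|\le0.273$.

If $z\ge1$, then $s\le0.95$. A relation $j\in\mathcal{L}$ is determined by $(j_2,\ldots,j_m)$, which is a relation of the matroid obtained by contracting the element $1$. This matroid is regular and has no loops, and its parallel classes have at most two elements. Give it the weights $w_i=\chi(|\zeta_i|)$, whose sum is at most $\chi(s)$. Its circuits of size two contribute at most $\chi(s)^2/4$, and \eqref{circuits} applies to the others after merging parallel elements. Therefore,
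\[
|Y-1|\le\omega(s)\sup_{k\ge0}|\eta_k(\zeta_1)|,\qquad\text{where }\omega=\frac{2\Sigma'}{1-\Sigma'}\text{ and }\Sigma'=\frac{\chi^2}4+L(\chi).
\]
By \eqref{table}, we have $\omega(0.95)\le0.251$, which settles the case $z\le1.16$. If $z\ge1.16$, then $s\le0.79$. As $\omega(s)/s^2$ is increasing and $\omega(0.79)\le0.1379$, we get $\omega(s)\le0.221s^2$, and so $|Y-1|\le0.129\,e^zs^2$. Since $e^z(1.95-z)^2$ is decreasing, this is at most $0.257$.
\end{proof}

\section{Evaluating the Coefficients}\label{Evaluate}

\subsection{A Sum Over Bridgeless Graphs}

For a connected graph $G$ with $a(G)\ge1$ edges, let $\hom(G)$ be the number of homomorphisms from $G$ to $\mathbb{Z}^d$, up to translation. Put $\kappa(G)=\prod_v(-1)^{\deg v-1}(\deg v-1)!$ and
\begin{equation}\label{Phi}
\Phi=\sum_{G\text{ bridgeless}}\frac{\kappa(G)\hom(G)}{|\Aut G|}\Big(\frac u{2d}\Big)^{a(G)}=\frac{u^2}{8d}+\frac{8u^3-9u^4}{96d^2}+O(d^{-3}).
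\end{equation}
Every edge of a bridgeless graph lies on a cycle, so each coordinate direction used by a homomorphism is used at least twice. Thus $\hom(G)$ is a polynomial in $d$ of degree at most $a(G)/2$, and only graphs with $a(G)\le2n$ contribute to \eqref{Phi} up to order $d^{-n}$. The displayed terms come from the $2$-cycle, the triple edge, the $4$-cycle, and two $2$-cycles sharing a vertex.

We will substitute $u=d/(d-\nu)$ and write $\Phi=\sum_n\Phi_n(\nu)d^{-n}$, where the $\Phi_n$ are polynomials.

\begin{lem}\label{stationary}
The series $\sum_nc_nd^{-n}$ is the stationary value in $\nu$ of
\begin{equation}\label{Psi}
\frac1{8d}+\Big(\frac5{96}-\frac{(\nu-\frac12)^2}4\Big)\frac1{d^2}+\sum_{n\ge3}\Big(\Phi_n(\nu)-\frac{\nu^n}{2n}\Big)\frac1{d^n}.
\end{equation}
\end{lem}

\begin{proof}
By Wick's theorem, $\sum_Mz^{|M|}$ is the formal Gaussian expectation of $\prod_x(1+\phi_x)$, with covariance $z$ times the adjacency matrix. So $P(z)$ is the sum of $\kappa(G)\hom(G)z^{a(G)}/|\Aut G|$ over all connected $G$. Such a graph is a tree of bridgeless pieces and single vertices, and each bridge contributes a factor $2dz$. By \eqref{trees}, $P(z)$ is the stationary value in $\phi$ of $\log(1+\phi)+\Phi(u)-\phi^2/(4dz)$, where $u=2dz(1+\phi)^{-2}$.

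Put $t=\phi/(1+\phi)$. The conditions that $\phi$ be stationary and that $p=2zP'(z)$ become
\[
t(1-t)=(1-p)u;\qquad t^2=pu-2u^2\Phi'(u),
\]
and the left side of \eqref{pseries} becomes
\[
-\frac{t^2}{2u}-(1-p)\log\frac{(1-p)u}t-\frac p2\log\frac u{2d}+\Phi(u).
\]
At $1/d=0$ the solution is $t=u=p$, and the Jacobian of the system is $p$. Hence $t$ and $u$ are series in $1/d$ whose coefficients are Laurent polynomials in $p$. The resulting expression for $c_n(p)$ therefore remains valid at $p=1$. There $t=1$, and \eqref{series} is the stationary value of $\Phi(u)-\frac1{2u}-\frac12\log\frac u{2d}$. Setting $u=d/(d-\nu)$ gives \eqref{Psi}.
\end{proof}

\subsection{Cycles and Kernels}

The simplest graphs in \eqref{Phi} are the cycles. The cycle of length $a$ has $2a$ automorphisms, and $I_0(x)^d$ is the exponential generating function for closed walks with weight $\frac12$ per step. So the cycles contribute
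\begin{equation}\label{cycles}
\frac12\int e^{-(d-\nu)x}\big(I_0(x)^d-1\big)\frac{dx}x=\frac12\int e^{-d\zeta}\Big(\frac{e^{\nu\psi}\psi'}\psi-\frac{e^{\nu\zeta}}\zeta\Big)d\zeta.
\end{equation}

Any other $G$ is a subdivision of its \emph{kernel} $\Gamma$, a connected bridgeless graph with all degrees at least three. Let $E$ be the number of edges of $\Gamma$. Let $k$ be a uniformly random $\mathbb{R}/2\pi\mathbb{Z}$-valued flow on $\Gamma$. For a set $B$ of edges define
\[
Z_B(x)=\mathbb{E}\Big[\prod_{e\in B}\cos k_e\cdot\exp\Big(-\sum_ex_e\cos k_e\Big)\Big];\qquad Z=Z_\emptyset.
\]
If each edge $e$ is subdivided into $a_e\ge1$ edges, then $2^{-a(G)}\hom(G)=\prod_e(-\partial_e)^{a_e}Z^d(0)$ by Fourier inversion. Each vertex of degree two contributes a sign. Hence the graphs with kernel $\Gamma$ contribute $\kappa(\Gamma)\mathcal{I}_\Gamma/|\Aut\Gamma|$ to $\Phi$, where
\[
\mathcal{I}_\Gamma=\int e^{-(d-\nu)\sum_ex_e}\prod_e(-\partial_e)Z^d\,dx=\sum_{\mathcal{B}}(d)_{|\mathcal{B}|}\int e^{-(d-\nu)\sum_ex_e}Z^d\prod_{B\in\mathcal{B}}\frac{Z_B}Z\,dx,
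\]
and $\mathcal{B}$ ranges over the set partitions of the edges.

Adopt the notation of Section \ref{Relations}, and let $n_i$ be the size of class $i$. The integrand depends only on the sums $x_i$ of the $x_e$ over the classes. We substitute $x_i=\psi(\zeta_i)$ in every class separately. Expanding $e^{-x\cos k}=\sum_j(-1)^jI_j(x)e^{\mathrm{i}jk}$ gives $Z=Y\prod_iI_0(x_i)$ and
\begin{equation}\label{ZB}
\frac{Z_B}Z=\frac1{2^{|B|}Y}\sum_{\varepsilon,j}\prod_{i=1}^m(-1)^{j_i}\eta_{j_i}(\zeta_i),
\end{equation}
summed over $\varepsilon\in\{\pm1\}^B$ and $j\in\mathbb{Z}^m$ such that $\sum_{e\in B}\varepsilon_ek_e+\sum_ij_ik_i=0$. Thus
\begin{equation}\label{IGamma}
\mathcal{I}_\Gamma=\sum_{\mathcal{B}}(d)_{|\mathcal{B}|}\int e^{-dF}H_{\mathcal{B}}\,d\zeta_1\cdots d\zeta_m,
\end{equation}
where
\[
F=\sum_i\zeta_i-\log Y;\qquad H_{\mathcal{B}}=\prod_i\frac{e^{\nu\psi(\zeta_i)}\psi(\zeta_i)^{n_i-1}\psi'(\zeta_i)}{(n_i-1)!}\prod_{B\in\mathcal{B}}\frac{Z_B}Z.
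\]

\subsection{Outline of the Proof of Theorem \ref{main}}

By Lemma \ref{Ybound}, the phase $F$ is close to $\sum_i\zeta_i$, uniformly in $\Gamma$. So the singularity of $\psi$ is felt at distance $R$ only when one $\zeta_i$ carries almost all of this sum. The corresponding graphs consist of one long cycle with short decorations. We will find that they replace $\nu$ by $\nu+\sigma$ in the first term on the right side of \eqref{cycles}, where $\sigma=\eta^2-\frac32\eta$. Accordingly, define
\[
\Theta_\nu(\zeta)=\frac12\Big(\frac{e^{(\nu+\sigma)\psi}\psi'}\psi-\frac{e^{\nu\zeta}}\zeta\Big).
\]

\begin{prop}\label{small}
There is a constant $\theta\in(0,1)$ such that the cycles and the kernels with $E\le\theta n$ together contribute $(n-1)!\,[\zeta^{n-1}]\Theta_\nu+O\big((n-2)!R^{-n}\big)$ to $\Phi_n(\nu)$, uniformly for $|\nu-\frac12|\le1$.
\end{prop}

\begin{prop}\label{large}
For any fixed $\theta>0$, the kernels with $E>\theta n$ together contribute $O\big((n-2)!R^{-n}\big)$ to $\Phi_n(\nu)$, uniformly for $|\nu-\frac12|\le1$.
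\end{prop}

To leading order the stationary point of \eqref{Psi} is $\nu=\frac12$, while $\sigma(A)=-\frac12$. These two effects cancel at the singularity, which is why no exponential factor appears in \eqref{mainformula}.

\section{Estimating Small Kernels}\label{Small}

In this section we establish Proposition \ref{small}. We assume that $E\le n$ and $|\nu-\frac12|\le1$.

\subsection{A Contour Estimate}

Divide the integral \eqref{IGamma} according to which $\zeta_i$ is largest. We then sum over \emph{marked kernels}, that is, kernels with a distinguished class, using the automorphisms that preserve this class. Label the distinguished class $1$, set $N=n_1$, and call the remaining edges \emph{ordinary}. Let $\mathcal{I}^*_\Gamma$ be the part of \eqref{IGamma} on which $\zeta_1$ is largest.

Write $\zeta_i=\tau_i\zeta$, where $\tau_i\ge0$ and $\sum_i\tau_i=1$. Set $\delta=1-\tau_1$ and $\rho=\min\{1.95,R/\tau_1\}$. Lemma \ref{Ybound} applies for all complex $|\zeta|\le\rho$ and gives $|\log Y|\le0.32$. By Rouch\'e's theorem, $F=\zeta-\log Y$ vanishes in this disc only at $0$. On the circle $|\zeta|=\rho$ we have
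\begin{equation}\label{gain}
\rho-|\log Y|\ge R+c\delta;\qquad|\log Y|\le C\delta^2.
\end{equation}
Indeed, if $\rho=1.95$, then $\rho-|\log Y|\ge1.63>R$. Otherwise $z=R$ and $s=\rho\delta=\rho-R\le0.34$ in Lemma \ref{Ybound}, so $|\log Y|\le0.7s^2\le s/2$. The second bound in \eqref{gain} holds because $z\ge1.16$ when $\delta\le0.4$.

Apply \eqref{residue} for each $\tau$, and move the contour to $|\zeta|=\rho$. This is permitted since the singularities of $\psi'$ are integrable. Writing $D=|\mathcal{B}|$ and $(d)_D=\sum_ls_{D,l}d^l$, we obtain
\begin{equation}\label{coefficient}
[d^{-n}]\mathcal{I}^*_\Gamma=\sum_{\mathcal{B}}\sum_{l\le D}s_{D,l}\frac{(n+l-1)!}{2\pi\mathrm{i}}\int\!\!\oint_{|\zeta|=\rho}\frac{\zeta^{m-1}H_{\mathcal{B}}}{F^{n+l}}\,d\zeta\,d\tau_2\cdots d\tau_m.
\end{equation}
Here $\sum_l|s_{D,l}|(n+l-1)!\le(n-1)!(3n)^D$, and $|F|^{-n-l}\le R^{-n}e^{-cn\delta}$ by \eqref{gain}.

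Expand $H_{\mathcal{B}}$ using \eqref{ZB}. A \emph{term} is specified by $\mathcal{B}$, the signs $\varepsilon_e$, and integers $j_{B,i}$ for $B\in\mathcal{B}$ and $i\ge2$; these determine the $j_{B,1}$. The functions $\psi(\zeta_1)$, $\eta_k(\zeta_1)$ and $1/Y$ are uniformly bounded, as is the integral of $|\psi'(\zeta_1)|$ over the contour. For $i\ge2$ we have $|\zeta_i|\le1$, so
\[
|\psi(\zeta_i)|\le C\tau_i;\qquad|\psi'(\zeta_i)|\le C;\qquad|\eta_k(\zeta_i)|\le\frac{(C\tau_i)^{|k|}}{|k|!}.
\]
Put $q_i=\sum_B|j_{B,i}|$ and $a=\sum_{i\ge2}(n_i+q_i)$. Integrating each $\tau_i$ against $e^{-cn\tau_i}$ over $(0,\infty)$, we find that a term contributes to \eqref{coefficient} at most
\begin{equation}\label{term}
\frac{(n-1)!}{R^n}\cdot\frac{C^{a+N}n^{D-a}}{(N-1)!}\prod_{i\ge2}\frac{(n_i-1+q_i)!}{(n_i-1)!\prod_B|j_{B,i}|!}.
\end{equation}

\subsection{Summing Over Kernels}

We interpret the product in \eqref{term} as follows. Associate a coordinate vector $\mathbf{e}_B$ with each block $B$. Give each edge $e\in B$ the first letter $\varepsilon_e\mathbf{e}_B$. Then, for each $i\ge2$ and each $B$, append $|j_{B,i}|$ copies of the letter $\operatorname{sgn}(j_{B,i})\mathbf{e}_B$ to the edges of class $i$. The product counts the possible resulting families of words, and each family determines the term.

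Such a family, taken up to renaming the coordinates, has the following properties.
\begin{enumerate}
\item Each distinguished edge has one letter, and the ordinary edges have $a$ letters in total. They use $D\le E$ coordinates.
\item The signed sum of the letters along any cycle of ordinary edges vanishes.
\item Each coordinate appearing on the ordinary edges appears there at least twice, because $k_i$ is not proportional to $k_1$ for $i\ge2$.
\end{enumerate}
Let $D'$ be the number of coordinates on the ordinary edges, and define the \emph{excess} $h=a-D'-N$. Then $a\le2(N+h)$ and $E\le a+N\le3(N+h)$.

Deleting the distinguished edges leaves $N$ connected components, which we call \emph{beads}; the distinguished edges join them cyclically. Each bead contains a cycle, since all degrees in $\Gamma$ are at least three.

\begin{lem}\label{count}
The excess is nonnegative. Summed over the marked kernels with $E\le\theta n$, with the weights $|\kappa(\Gamma)|/|\Aut\Gamma|$, the bounds \eqref{term} for all terms with given $N$ and $h$ total at most
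\begin{equation}\label{total}
\frac{(n-1)!}{R^n}\cdot\frac{C^{N+h}}{N!}\min\Big\{\frac{3(N+h)}n,\theta\Big\}^h,
\end{equation}
where $C$ does not depend on $\theta$.
\end{lem}

\begin{proof}
The factor $|\kappa(\Gamma)|$ counts cyclic orderings of the half-edges at the vertices. So it suffices to count, with weight one, ribbon graphs rooted at a distinguished half-edge and carrying words as above. Put $E_*=\min\{3(N+h),\theta n\}$, and fix $a$.

Subdivide the ordinary edges into their letters. Choose a spanning tree in each bead, and join these trees by the distinguished edges other than the root. Walking around the resulting tree, record for each half-edge whether it is distinguished, whether it lies in the tree, and whether it is the first half of its edge to be met. There are at most $C^{a+N}$ such records. To recover the ribbon graph, it remains to pair the half-edges outside the tree. In a bead with $b\ge1$ edges outside the tree, there are at most $b!\le E_*^{b-1}$ pairings.

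Now read the letters on the ordinary tree edges in order. A letter either introduces a new coordinate, with two choices of sign, or repeats an earlier one, with at most $2E_*$ choices. By property (2), the other ordinary letters are then determined and introduce no new coordinate. So the number of repeating tree letters, plus the sum of $b-1$ over the beads, equals $a-D'-N=h$. Hence $h\ge0$, and there are at most $C^{a+N}E_*^h$ possibilities so far.

Finally, each distinguished letter either introduces a new coordinate or repeats one. The sum of $n^{D-D'}$ over these letters is thus at most $(2n+2E)^N\le(4n)^N$. Since $n^{D'-a}=n^{-N-h}$, summing over $a\le2(N+h)$ gives \eqref{total}.
\end{proof}

\subsection{The Terms of Excess Zero}

\begin{proof}[Proof of Proposition \ref{small}]
Choose $\theta$ so that $C\theta\le\frac12$ in \eqref{total}. For $h\ge1$, bound one factor of the minimum by $3(N+h)/n$ and the others by $\theta$. This shows that the terms with $h\ge1$ contribute $O\big((n-2)!R^{-n}\big)$.

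If $h=0$, then $a\le2N$. A cycle in a bead carries at least two letters, so every bead carries exactly two, and different beads use different coordinates. Hence each bead is either a \emph{loop} at a vertex of degree four, or a \emph{double edge} between two vertices of degree three. Summing over these marked kernels with the weights $\kappa(\Gamma)/|\Aut\Gamma|$ is the same as summing over sequences of $N$ beads, with an overall factor $\frac1{2N}$, a factor $-3!/2=-3$ for each loop, and a factor $2!^2/2=2$ for each double edge.

We now make four simplifications. Each causes an error of at most $C^N/n$ times the bound \eqref{total} with $h=0$, and so of $O\big((n-2)!R^{-n}\big)$ after summing over $N$.

First, discard the terms in which a distinguished letter repeats a coordinate. For these, the factor $(4n)^N$ in the proof of Lemma \ref{count} improves to $2EN(4n)^{N-1}$. In the remaining terms, each distinguished edge and each bead forms a block, so $D=2N$. After summing over the signs, the part of \eqref{ZB} retained is $-\eta(\zeta_1)/Y$ for a distinguished edge, $-\eta(\zeta_i)/Y$ for a loop in class $i$, and $-\eta(\zeta_1)/(2Y)$ for a double edge.

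Second, keep only $l=D$ in \eqref{coefficient}. For the other values, $\sum_{l<D}|s_{D,l}|(n+l-1)!$ is at most $D^2(n-1)!(3n)^{D-1}$.

Third, replace $Y$ by $1$ and $F$ by $\zeta$; and, for $i\ge2$, replace $e^{\nu\psi(\zeta_i)}\psi'(\zeta_i)$ by $1$ and $\eta(\zeta_i)$ by $\zeta_i/2$. The relative change in the numerator of \eqref{coefficient} is at most $C^N\delta$, and \eqref{gain} gives
\[
\big|F^{-n-D}-\zeta^{-n-D}\big|\le Cn\delta^2R^{-n}e^{-cn\delta}.
\]
This suffices, because $(\delta+n\delta^2)e^{-cn\delta}\le Cn^{-1}e^{-cn\delta/2}$.

Fourth, drop the condition that $\zeta_1$ be largest. On the added region $\delta\ge\frac12$, so the simplified integrand may be estimated there in the same way, on the circle $|\zeta|=1.95$.

The variables $\zeta_2,\ldots,\zeta_m$ can now be integrated explicitly. For a sequence with $N_1$ loops and $N_2$ double edges, $\mathcal{I}^*_\Gamma$ has been replaced by
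\[
\int e^{-d\zeta}\,\frac{e^{\nu\psi}\psi^{N-1}\psi'}{(N-1)!}\Big(\frac\eta2\Big)^{N_1}\Big(\frac{\eta^2}2\Big)^{N_2}d\zeta.
\]
Its coefficient of $d^{-n}$ is at most $(n-1)!R^{-n}C^N/N!$, so the restriction $E\le\theta n$ may be removed. The weighted sum over all sequences of length $N$ is $\frac1{2\,N!}\int e^{-d\zeta}e^{\nu\psi}\sigma^N\psi^{N-1}\psi'\,d\zeta$. Summing over $N\ge1$ and adding \eqref{cycles} gives $\int e^{-d\zeta}\Theta_\nu\,d\zeta$, as required.
\end{proof}

\section{Estimating Large Kernels}\label{Large}

In this section we establish Proposition \ref{large}. We first bound the sum over large kernels at integer values of $d$ comparable with $n$, and then interpolate. Call a quantity \emph{negligible} if it is $O(K^{-n})$ for every fixed $K$.

Throughout, $d\in[n,2n]$ is an integer and $\Lambda=(\mathbb{Z}/\ell\mathbb{Z})^d$, where $\ell$ is large in terms of $n$. Let $\mathsf{P}$ be the transition matrix of simple random walk on $\Lambda$, and let $\mathsf{J}$ be the matrix with all entries $|\Lambda|^{-1}$.

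\subsection{Walks Indexed by Trees}

Label the vertices of a rooted tree by random sites of $\Lambda$. The root is uniform, and each child is obtained from its parent by an independent step of the chain $(\mathsf{P}+\mathsf{J})/2$. Order the vertices by depth-first search. Call a labeling \emph{admissible} if every leaf, with at most one exception, has the same label as one of its strict ancestors.

\begin{lem}\label{walk}
Fix $\theta>0$. The probability that the labeling is admissible and that at least $\theta n/3$ vertices repeat an earlier label is negligible, uniformly over trees with at most $2n$ edges.
\end{lem}

\begin{proof}
Call a set of sites \emph{$m$-dense} if it contains more than $4m$ neighbors of some site $x$. We first show that, if a subtree containing the root has at most $m$ leaves, where $m\ge1$, then its labels are $m$-dense with probability at most $C^n(2/n)^m$.

Let $v$ be the first vertex of the subtree whose label is within distance one of $x$. There are at most $(2n+1)(2d+1)$ choices for $v$ and for the position of $x$ relative to its label. Call a later step \emph{rare} if it lands on $x$, or if it starts away from $x$ and lands next to $x$. Two distinct sites have at most two common neighbors, so each step is rare with conditional probability at most $2/n$. If there are $r$ rare steps, then at most $r+1$ vertices have label $x$, and these have at most $r+m$ children. So at most $2r+m+1$ vertices are labeled by neighbors of $x$. Density therefore forces $r\ge m$, and a union bound over the sets of rare steps proves the assertion.

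A step lands in a given set of at most $2n+1$ sites that is not $m$-dense with probability at most $2m/n$. Fix $\delta_1,\delta_2>0$. If the tree has at most $\delta_1n$ leaves, apply the assertion to the whole tree with $m=\delta_1n$. Up to a negligible error, the probability of $\theta n/3$ repetitions is at most $4^n(2\delta_1)^{\theta n/3}$.

If the tree has more than $\delta_1n$ leaves, apply the assertion with $m=\delta_2n$ to each path from the root to the parent of a leaf. Given the labels of the other vertices, those of the leaves are independent. Up to a negligible error, the labeling is thus admissible with probability at most $2n(2\delta_2)^{\delta_1n-1}$. Given $K$, we conclude by choosing first $\delta_1$ and then $\delta_2$ small.
\end{proof}

\subsection{Resummation}

Let $T_a$ be the coefficient of $u^a$ in the part of \eqref{Phi} coming from kernels with $E>\theta n$. The proof below uses the Heilmann-Lieb recursion \cite{HL} and its expansion into trees, as in the work of Godsil \cite{Go}. The subtraction of $\mathsf{J}$ is in the spirit of Federbush's expansion around the complete graph \cite{Fe}.

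\begin{lem}\label{Ta}
The quantity $T_a$ is negligible, uniformly in $a\le2n$ and in the integer $d\in[n,2n]$.
\end{lem}

\begin{proof}
Let $\mathsf{K}$ be a symmetric matrix of indeterminates indexed by $\Lambda$, and let $\mathbb{E}_{\mathsf{K}}$ be the formal Gaussian expectation with covariance $\mathsf{K}$. Define
\[
\mathcal{F}=\log\mathbb{E}_{\mathsf{K}}\prod_{x\in\Lambda}(1+y\phi_x)\exp\Big(-y\phi_x+\frac{y^2-1}2\phi_x^2\Big).
\]
This is a sum over connected graphs $G$ with all degrees at least two and with vertices labeled by sites. Each graph has the weight $\kappa(G)y^{s(G)}/|\Aut G|$, where $s(G)$ is the sum of those degrees that are at least three. We have $s(G)\le3\sum_v(\deg v-2)$. So a monomial of degree $a$ in $\mathsf{K}$ that involves $b$ distinct sites has a coefficient of degree at most $6(a-b)$ in $y$.

Set $\mathsf{K}=\mathsf{P}-\mathsf{J}$. Graphs with a bridge then contribute zero, by translation invariance. Removing $r\ge1$ edges from a bridgeless graph leaves at most $r$ components, so its terms involving $\mathsf{J}$ contribute $O(|\Lambda|^{-1})$ per site. For a graph with a kernel, $s(G)=2E$. Hence $T_a$ is the limit as $\ell\to\infty$ of the part of $|\Lambda|^{-1}\mathcal{F}$ that has degree $a$ in $\mathsf{K}$ and degree greater than $2\theta n$ in $y$. It involves only monomials with
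\begin{equation}\label{repeats}
a-b>\theta n/3.
\end{equation}

We bound their coefficients by evaluating $\mathcal{F}$ differently. Put $\mathsf{C}=y^2\mathsf{K}\big(1-(y^2-1)\mathsf{K}\big)^{-1}$ and $w_x=\sum_{x'}\mathsf{C}_{xx'}$. Completing the square gives
\[
\mathcal{F}=-\frac12\tr\log\big(1-(y^2-1)\mathsf{K}\big)+\frac12\sum_xw_x+\log M_\emptyset.
\]
Here $M_S$ is the sum over matchings of the complete graph on $\Lambda\setminus S$, with weight $\mathsf{C}_{xx'}$ for each matched pair and $1-w_x$ for each unmatched site. Let $Q_S(x)=M_{S\cup\{x\}}/M_S$. Splitting $M_S$ according to the partner of $x$ yields
\[
Q_S(x)=\sum_{r\ge0}\Big(\sum_{x'\in S\cup\{x\}}\mathsf{C}_{xx'}-\sum_{x'\notin S\cup\{x\}}\mathsf{C}_{xx'}\big(Q_{S\cup\{x\}}(x')-1\big)\Big)^r.
\]
Iterating expresses $Q_S(x)$ as a sum over distinct labeled plane trees, each with weight $\pm\prod\mathsf{C}_{xx'}$ taken over its edges. In these trees, the label of every leaf either lies in $S$ or repeats that of a strict ancestor. Moreover, the operator that multiplies each monomial in $\mathsf{C}$ by its degree sends $\log M_\emptyset$ to
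\[
-\sum_xw_xQ_\emptyset(x)+\frac12\sum_{x\ne x'}\mathsf{C}_{xx'}Q_\emptyset(x)Q_{\{x\}}(x').
\]
It follows that $\frac12\sum_xw_x+\log M_\emptyset$ is a sum of $\prod\mathsf{C}_{xx'}$, with bounded coefficients, over admissibly labeled plane trees.

Expanding $\mathsf{C}$ in powers of $\mathsf{K}$ subdivides the edges, which preserves admissibility. The trace term is a sum over closed walks, which are admissibly labeled paths. So the part of $\mathcal{F}$ of degree $a$ is a sum of $\prod\mathsf{K}_{xx'}$ over admissibly labeled plane trees with $a$ edges. Each is multiplied by a polynomial in $y$ whose coefficients have absolute sum at most $C^a$.

There are at most $4^a$ plane trees with $a$ edges, and $|\mathsf{P}-\mathsf{J}|\le\mathsf{P}+\mathsf{J}$ entrywise. By \eqref{repeats}, $|T_a|$ is therefore at most $C^n$ times the largest of the probabilities in Lemma \ref{walk}.
\end{proof}

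\begin{proof}[Proof of Proposition \ref{large}]
Only $a\le2n$ contributes. For such $a$, the function $d^aT_a$ is a polynomial in $d$ of degree at most $n$. Fix $K$. For large $n$, Lemma \ref{Ta} bounds this polynomial by $(2n)^aK^{-n}$ at $d=n,n+1,\ldots,2n$. By Lagrange interpolation, it is at most $C^n(2n)^aK^{-n}$ on the circle $|d|=2n$. Cauchy's estimate on this circle, applied to $u^aT_a=d^aT_a/(d-\nu)^a$, gives
\[
\big|[d^{-n}]u^aT_a\big|\le(2n)^nC^nK^{-n}.
\]
The proposition follows upon summing over $a$ and taking $K$ large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof}

It remains to pass from $\Phi_n$ to the stationary value in Lemma \ref{stationary}. We use the fact that a convolution of factorially growing sequences is dominated by its extreme terms; see Bender \cite{Be}, or Aggarwal \cite[Section 2.2]{Ag} for estimates of the form needed here.

\begin{proof}[Proof of Theorem \ref{main}]
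By Proposition \ref{small} and Proposition \ref{large},
\begin{equation}\label{Phin}
\Phi_n(\nu)=(n-1)!\,[\zeta^{n-1}]\Theta_\nu+O\big((n-2)!R^{-n}\big),\qquad\text{for }|\nu-\tfrac12|\le1.
\end{equation}
Set $U_m(y)=\Phi_{m+2}(\frac12+y)-(\frac12+y)^{m+2}/(2m+4)$ and $b_m=(m+1)!R^{-m}$. The integral of $|\Theta_\nu|$ over $|\zeta|=R$ is bounded, so \eqref{Phin} gives $|U_m(y)|\le Cb_m$ for $|y|\le1$. Hence $|U_m^{(k)}(0)|\le Ck!\,b_m$.

By Lemma \ref{stationary}, $\sum_{m\ge1}c_{m+2}d^{-m}$ is the stationary value of $\sum_{m\ge1}U_m(y)d^{-m}-y^2/4$. Expand it by \eqref{trees}. The tree with one vertex contributes $U_m(0)$ to $c_{m+2}$. By Cayley's formula with prescribed degrees, the sum of $|\Aut T|^{-1}\prod_v(\deg v)!$ over trees with $r$ vertices is at most $C^r$. Furthermore,
\[
\sum_{i=1}^{m-1}b_ib_{m-i}=\frac{(m+2)!}{R^m}\sum_{k=2}^m\binom{m+2}k^{-1}\le Cb_{m-1}.
\]
Iterating, the $r$-fold convolution of $(b_i)_{i\ge1}$ is at most $C^rb_{m-r+1}$ at $m$. Since $b_{m-r+1}\le b_{m-1}R^{r-2}/(r-2)!$, we deduce that
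\[
\big|c_{m+2}-U_m(0)\big|\le\sum_{r=2}^mC^rb_{m-r+1}\le Cb_{m-1}.
\]
Together with \eqref{Phin}, this yields
\begin{equation}\label{last}
c_n=(n-1)!\,[\zeta^{n-1}]\Theta_{1/2}+O\big((n-2)!R^{-n}\big).
\end{equation}

By Lemma \ref{inverse}, the only singularities of $\Theta_{1/2}$ in $|\zeta|\le R$ are $A$ and $\overline A$. Since $\frac12+\sigma(A)=0$, it follows from \eqref{puiseux} that, near $A$,
\[
\Theta_{1/2}(\zeta)=\frac{\mathrm{i}}{2\sqrt{2\xi A}}\,(1-\zeta/A)^{-1/2}+\big(\text{a power series in }(1-\zeta/A)^{1/2}\big).
\]
The conjugate expansion holds near $\overline A$. Singularity analysis \cite[Section VI.5]{FS} now gives
\[
[\zeta^{n-1}]\Theta_{1/2}=\frac1{\sqrt{\pi n}}\Re\bigg(\mathrm{i}\sqrt{\frac A{2\xi}}\,A^{-n}\bigg)+O\big(n^{-3/2}R^{-n}\big).
\]
The real part equals $\sqrt{R/(2|\xi|)}\,R^{-n}\sin(n\alpha+\varphi)$, and so \eqref{mainformula} follows from \eqref{last}.
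\end{proof}

\end{document}
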